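# A ping-pong proof that full and reduced amalgamated free products are KK-equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Hasegawa and of Fima–Germain that the canonical map from a full amalgamated free product of C\*-algebras onto the reduced one is a KK-equivalence. We rotate each free factor in its own direction and carry a ping-pong projection along with it. One inner product computation then shows both that the inverse class exists and that the homotopy passes to the reduced algebra. Countably many factors and non-unital algebras need no separate treatment.

## 1. Introduction

Let $I$ be a nonempty countable set. For $i\in I$, let $B\subset A_i$ be an inclusion of separable C\*-algebras which is *quasi-unital*: $BA_iB$ is dense in $A_i$. Thus an approximate unit of $B$ is one for $A_i$. Let $E_i:A_i\to B$ be a conditional expectation whose GNS representation is faithful. Write $\mathfrak A$ for the full amalgamated free product of the $A_i$ over $B$, and $A$ for the reduced one.

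**Theorem.** *The canonical surjection $\lambda:\mathfrak A\to A$ is a KK-equivalence.*

### Earlier work

The problem goes back to Cuntz [2, 3]. Julg and Valette [10] treated groups acting on trees with amenable stabilizers, and Vergnioux [12] treated amalgams of amenable discrete quantum groups. Germain [6] proved the theorem for free products of nuclear algebras over $\mathbb C$, and Hasegawa [7] proved it under a relative nuclearity assumption.

The theorem as stated is Hasegawa's [8, Theorem A]. Fima and Germain [4, Theorem 3.1] proved it independently for two unital factors. They also allow arbitrary expectations, with $A$ replaced by their vertex-reduced product, and they treat graphs of C\*-algebras in [5].

The proofs in [8] and [4] are the simplest I know of. Both start with two factors, construct a Julg–Valette operator between vertex and edge modules, and deform the resulting cycle by a rotation. The main difficulty is to show that the deformation is defined on $A$.

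- In [8], an explicit subspace is shown to be cyclic and wandering by a case analysis of tensor words. A separate stable isomorphism argument reduces countably many factors to two.
- The argument in [4] draws on completely positive radial multipliers on the reduced product.

### What is new

The contribution is the proof. We give a criterion for a representation of $\mathfrak A$ to factor through $A$, in terms of one projection $p_i$ for each factor (Lemma 3). Apart from mutual orthogonality of the $p_i$, its hypotheses involve one factor at a time, so they survive when the factors are rotated separately. Only orthogonality has to be checked, and the rotation multiplies the relevant inner products by $1-t^2$.

Hence the projections are always orthogonal at $t=1$, which produces the inverse of $\lambda$. If they are orthogonal at $t=0$, they stay orthogonal, which resolves the main difficulty. The proof needs no vertex modules, Julg–Valette operator, explicit cyclic subspace, radial multipliers, or reduction to two factors.

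Several ingredients have earlier sources. Rotating free factors is an idea of Cuntz, used in [12, 8, 4], and our inverse is a form of the Julg–Valette class. Relation (M1) below appears in Hasegawa's later paper [9], where an ungraded factorization criterion is deduced from the gauge-invariant uniqueness theorem for Cuntz–Pimsner algebras. Lemma 3 is a graded counterpart with a direct proof.

We use no result from these papers. We use only the construction of the free products, basic facts on Hilbert modules [11], and the definition and functoriality of KK [1, §17].

## 2. The Fock module

This section is standard. Put $J=\ker\lambda$ and $A_i^\circ=\ker E_i$. A *reduced word* is a product $a_1\cdots a_n$ with $n\ge1$, $a_k\in A_{i_k}^\circ$ and $i_k\ne i_{k+1}$. We call $i_k$ the *type* of the letter $a_k$. The reduced words and $B$ span a dense subspace of $\mathfrak A$.

Representations of $\mathfrak A$, on Hilbert spaces or Hilbert modules, are assumed nondegenerate. By quasi-unitality their restrictions to $B$ are nondegenerate too. For a projection $p$ we write $p^\perp=1-p$.

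We recall Voiculescu's construction [13]. The GNS module of $E_i$ is $X_i=B\oplus X_i^\circ$, where $X_i^\circ$ is the closure of the image of $A_i^\circ$. Set

$$
X=\bigoplus_{m\ge0}X^{(m)},\qquad X^{(0)}=B,\qquad
X^{(m)}=\bigoplus_{i_1\ne i_2,\ \dots,\ i_{m-1}\ne i_m}X_{i_1}^\circ\otimes_B\cdots\otimes_BX_{i_m}^\circ .
$$

Let $P_i$ be the projection onto the summands with $m\geq 1$ and $i_1=i$. The $P_i$ are mutually orthogonal. Concatenation identifies

$$
X_i\otimes_BP_i^\perp X=(B\otimes_BP_i^\perp X)\oplus(X_i^\circ\otimes_BP_i^\perp X)=P_i^\perp X\oplus P_iX=X, \tag{1}
$$

and $a\in A_i$ acts on $X$ as $a\otimes1$. These actions define $\lambda:\mathfrak A\to\mathcal L(X)$, and $A=\lambda(\mathfrak A)$. By (1), $\lambda(A_i^\circ)P_i^\perp X\subset P_iX$.

**Lemma 1 (ping-pong).** *Let $\pi$ be a representation of $\mathfrak A$ on a Hilbert module $H$. Let $p_i$ be mutually orthogonal projections with $\pi(A_i^\circ)p_i^\perp H\subset p_iH$. Let $w$ be a reduced word and $K\subset H$ a subspace.*

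*(a) If $p_jK=0$ for all $j$, then $\pi(w)K\perp K$.*

*(b) If $K$ is $\pi(A_i)$-invariant and $p_jK=0$ for all $j\ne i$, then $\pi(w)K\perp K$ unless $w$ is a single letter of type $i$.*

*Proof.* Let the letters of $w$ have types $i_1,\dots,i_n$. Applying them one at a time gives $\pi(w)p_{i_n}^\perp H\subset p_{i_1}H$. This proves (a), and it proves (b) when $i_1\neq i$ and $i_n\ne i$. In the remaining cases of (b), invariance of $K$ lets us delete a first or last letter of type $i$. What remains is a nonempty reduced word whose first and last letters are not of type $i$. ∎

Apply the lemma to the submodules $B$ and $X_i=B\oplus X_i^\circ$ of $X$, on which $B$ and $A_i$, respectively, act faithfully. Compressing $\lambda(x)$ to these submodules gives linear contractions

$$
F:\mathfrak A\to B,\qquad F_i:\mathfrak A\to A_i,\qquad\text{with}\quad F(J)=F_i(J)=0. \tag{2}
$$

The map $F$ fixes $B$ and kills all reduced words. The map $F_i$ fixes $A_i$ and kills all reduced words other than single letters of type $i$.

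## 3. Marked representations

A *grading* of a Hilbert space $H$ on which $B$ acts is an orthogonal decomposition $H=\bigoplus_{n\ge0}H_n$ into $B$-invariant subspaces. We put $H_{-1}=0$.

**Definition.** A *marking* of a representation $\pi$ of $\mathfrak A$ on a Hilbert space $H$ consists of a grading of $H$ and degree-preserving projections $p_i$, $i\in I$, such that for every $i$:

- **(M1)** $\pi(A_i^\circ)\,p_i^\perp H\subset p_iH$;
- **(M2)** $p_iH_n\oplus p_i^\perp H_{n-1}$ is $\pi(A_i)$-invariant for every $n\ge0$.

The marking is *orthogonal* if $p_ip_j=0$ whenever $i\ne j$.

**Example 2.** (a) Every representation has the *trivial marking*, given by $H_0=H$ and $p_i=1$ for all $i$.

(b) Let $B$ act on a graded Hilbert space $K$. Grade $H=X\otimes_BK$ by total degree:
$$H_n=\bigoplus_{m+l=n}X^{(m)}\otimes_BK_l.$$
The projections $p_i=P_i\otimes1$ form an orthogonal marking of $\lambda\otimes1$. Indeed, (1) gives (M1), and it identifies the space in (M2) with $X_i\otimes_Bp_i^\perp H_{n-1}$.

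**Lemma 3.** *A representation $\pi$ with an orthogonal marking vanishes on $J$.*

*Proof.* Let $L=\{\xi\in H:\pi(J)\xi=0\}$. This closed subspace is $\pi(\mathfrak A)$-invariant because $J$ is an ideal. It contains

1. every vector killed by all the $p_i$;
2. every $\pi(A_i)$-invariant subspace of $p_iH$.

To see this, let $\xi$ be a vector as in 1, or a vector in a subspace as in 2. Put $G=F$ or $G=F_i$, respectively. Lemma 1 and density give
$$\langle\xi,\pi(x)\xi\rangle=\langle\xi,\pi(G(x))\xi\rangle\qquad(x\in\mathfrak A).$$
Taking $x=y^*y$ with $y\in J$ and using (2), we get $\pi(y)\xi=0$.

We now show $H_n\subset L$ by induction, starting from $H_{-1}=0$. Suppose $H_{n-1}\subset L$, and fix $i$. By (M2), the space $R=p_iH_n\oplus p_i^\perp H_{n-1}$ is $\pi(A_i)$-invariant, and hence so is $K=R\ominus(R\cap L)$. Since $p_i^\perp H_{n-1}\subset R\cap L$, we have $K\subset p_iH_n$. By 2, $K\subset L$, so $K=0$.

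Thus $p_iH_n\subset L$ for every $i$. For $\xi\in H_n$, the remainder $\xi-\sum_ip_i\xi$ lies in $L$ by 1. Hence $H_n\subset L$. ∎

## 4. The rotation

Let $\pi$ be a representation of $\mathfrak A$ on a Hilbert module $H$ over a C\*-algebra $D$. Define a module and two \*-homomorphisms $\mathfrak A\to\mathcal L(\widehat H)$ by

$$
\widehat H=H\oplus\bigoplus_{k\in I}(X\otimes_BH),\qquad
\pi_0=\pi\oplus\bigoplus_{k\in I}(\lambda\otimes1),\qquad
\pi'=0\oplus\bigoplus_{k\in I}(\lambda\otimes1).
$$

We regard $H$ as the first summand of $\widehat H$. Let $v_i:H\to\widehat H$ be the canonical isometry onto the summand $X^{(0)}\otimes_BH\cong H$ of the $i$-th copy of $X\otimes_BH$. It intertwines the actions of $B$.

For $t\in[0,1]$ put $c=\sqrt{1-t^2}$. Let $u_i=u_i(t)$ be the unitary given by

$$
u_i\xi=c\,\xi+t\,v_i\xi,\qquad u_iv_i\xi=-t\,\xi+c\,v_i\xi\qquad(\xi\in H),
$$

and by the identity on the complement of $H\oplus v_iH$. Each $u_i$ commutes with $\pi_0(B)$. The universal property of $\mathfrak A$ therefore gives a representation $\pi_t$ on $\widehat H$ with

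$$
\pi_t(a)=u_i\,\pi_0(a)\,u_i^*\qquad(a\in A_i,\ i\in I).
$$

At $t=0$ this is the representation $\pi_0$ above. The map $t\mapsto\pi_t(x)$ is norm continuous for $x\in A_i$, and hence for all $x\in\mathfrak A$.

The construction commutes with tensoring on the right. If $D$ acts nondegenerately on a Hilbert module $K$, then

$$
\widehat H\otimes_DK=\widehat{H\otimes_DK},\qquad \pi_t\otimes1=(\pi\otimes1)_t,\qquad \pi'\otimes1=(\pi\otimes1)'. \tag{3}
$$

The next lemma is the heart of the proof.

**Lemma 4.** *Let $\pi$ be a representation of $\mathfrak A$ on a Hilbert space. Then $\pi_1(J)=0$. If $\pi$ has an orthogonal marking, then $\pi_t(J)=0$ for all $t\in[0,1]$.*

*Proof.* Take any marking $(p_i)$ of $\pi$. By Example 2(b), the projections $p_i\oplus\bigoplus_k(P_i\otimes1)$ mark $\pi_0$. The unitaries $u_i$ preserve degree, and (M1) and (M2) involve one index at a time. Therefore

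$$
q_i=u_i\Big(p_i\oplus\bigoplus_k(P_i\otimes1)\Big)u_i^*
$$

is a marking of $\pi_t$. The range of $q_i$ is

$$
\{c\,\xi+t\,v_i\xi:\xi\in p_iH\}\oplus W_i,\qquad\text{where } W_i=\bigoplus_k(P_iX\otimes_BH).
$$

The spaces $H$, $v_iH$ $(i\in I)$ and $W_i$ $(i\in I)$ are all mutually orthogonal. So for $i\ne j$, the only inner products between the ranges of $q_i$ and $q_j$ that remain to be considered are

$$
\langle c\,\xi+t\,v_i\xi,\ c\,\eta+t\,v_j\eta\rangle=(1-t^2)\langle\xi,\eta\rangle
\qquad(\xi\in p_iH,\ \eta\in p_jH).
$$

Hence $(q_i)$ is orthogonal if $t=1$ or if $(p_i)$ is orthogonal. Both assertions follow from Lemma 3, using the trivial marking for the first. ∎

## 5. Proof of the theorem

Let $f,g:C\to\mathcal L(H)$ be \*-homomorphisms, where $H$ is a countably generated Hilbert $D$-module. If $f(x)-g(x)$ is compact for every $x$, write $[f,g]\in KK(C,D)$ for the class of the Kasparov module
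$$\Big(H\oplus H^{\mathrm{op}},\ f\oplus g,\ \begin{pmatrix}0&1\\1&0\end{pmatrix}\Big).$$
A pointwise norm continuous path of such pairs is a homotopy, so the class is constant along it. If $C=D$ and $H=D\oplus H'$, then $[\mathrm{id}_D\oplus h,\,0\oplus h]=1_D$, because the pair $(h,h)$ is degenerate.

We apply Section 4 to two representations of $\mathfrak A$:

- $\phi$, left multiplication on the Hilbert $\mathfrak A$-module $\mathfrak A$;
- $\psi$, left multiplication through $\lambda$ on the Hilbert $A$-module $A$.

The modules $\widehat{\mathfrak A}$ and $\widehat A$ are separable, hence countably generated. By (3), $\psi_t=\phi_t\otimes_\lambda1$ and $\psi'=\phi'\otimes_\lambda1$.

**Step 1: $\phi_t-\phi'$ and $\psi_t-\psi'$ take compact values.**

The operator $\phi_0(x)-\phi'(x)$ is multiplication by $x$ on the first summand $\mathfrak A$, so it is compact.

For $b\in B$, the operator $(u_i-1)\phi_0(b)$ is a $2\times2$ matrix over $B$ acting on $\mathfrak A\oplus v_i\mathfrak A$, and it is zero on the complement. So it is compact. By quasi-unitality, $(u_i-1)\phi_0(a)$ is compact for every $a\in A_i$, and therefore so is

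$$
\phi_t(a)-\phi_0(a)=(u_i-1)\phi_0(a)u_i^*+\big((u_i-1)\phi_0(a^*)\big)^*.
$$

Thus $\phi_t$ and $\phi'$ agree modulo compact operators on generators, and hence on $\mathfrak A$. The same argument applies to $\psi$.

**Step 2: $\phi_1$ and all the $\psi_t$ vanish on $J$.**

Recall that $T\mapsto T\otimes1$ is injective when we tensor with a faithful representation of the coefficient algebra.

Let $\pi$ be a faithful representation of $\mathfrak A$ on a Hilbert space. By (3), $\phi_1\otimes_\pi1=\pi_1$, which vanishes on $J$ by Lemma 4. Hence $\phi_1(J)=0$.

Next let $B$ act faithfully on a Hilbert space $K$, placed in degree $0$. Then $A\subset\mathcal L(X)$ acts faithfully on $X\otimes_BK$. The corresponding representation $\rho=\lambda\otimes1$ of $\mathfrak A$ has an orthogonal marking by Example 2(b). By (3), $\psi_t\otimes1=\rho_t$, which vanishes on $J$ by Lemma 4. Hence $\psi_t(J)=0$.

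**Step 3: the inverse.**

Clearly $\phi'$ and $\psi'$ also vanish on $J$. Denote the induced \*-homomorphisms on $A$ by a bar, and put

$$
\alpha=[\bar\phi_1,\bar\phi']\in KK(A,\mathfrak A).
$$

The two Kasparov products of $\alpha$ with $\lambda$ are the pullback $\lambda^*\alpha$ and the pushforward $\lambda_*\alpha$. The paths $\phi_t$ and $\bar\psi_t$ are pointwise norm continuous, so

$$
\lambda^*\alpha=[\phi_1,\phi']=[\phi_0,\phi']=1_{\mathfrak A},
\qquad
\lambda_*\alpha=[\bar\psi_1,\bar\psi']=[\bar\psi_0,\bar\psi']=1_A .
$$

This proves the theorem. ∎

## 6. Two complements

Neither of the following is needed for the theorem.

### The kernel is stably contractible

Let $\mathbb K$ denote the compact operators on $\ell^2$.

**Corollary 5.** *The identity map of $J\otimes\mathbb K$ is homotopic to zero through \*-homomorphisms.*

*Proof.* By Kasparov's stabilization theorem, $H'\oplus\ell^2(\mathfrak A)\cong\ell^2(\mathfrak A)$ for every countably generated Hilbert $\mathfrak A$-module $H'$ [1, §13.6]. So we may regard $\widehat{\mathfrak A}$ as a direct summand of $\ell^2(\mathfrak A)$, with its first summand $\mathfrak A$ as the first coordinate.

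For $x\in J$ we have $\phi'(x)=0$, so $\phi_t(x)\in\mathfrak A\otimes\mathbb K$ by Step 1. Its image in $A\otimes\mathbb K$ is $\psi_t(x)=0$. Thus $\phi_t|_J$ is a homotopy of \*-homomorphisms $J\to J\otimes\mathbb K$ from $x\mapsto x\otimes e_{11}$ to $0$.

Tensor this homotopy with $\mathrm{id}_{\mathbb K}$. The claim follows because $k\mapsto e_{11}\otimes k$ is homotopic to an isomorphism $\mathbb K\to\mathbb K\otimes\mathbb K$. ∎

### Arbitrary expectations

The same proof gives the vertex-reduced theorem of [4], for countably many quasi-unital inclusions. Drop the assumption that the GNS representations of the $E_i$ are faithful.

Let $X[k]\subset X$ be the sum of $B$ and the summands whose last index is not $k$. Put $Y_k=X[k]\otimes_BA_k$. For $i\ne k$, the algebra $A_i$ preserves $X[k]$ and so acts on $Y_k$. The algebra $A_k$ preserves $X[k]\ominus B$, and we let it act on the remaining summand $B\otimes_BA_k=A_k$ by multiplication. These actions agree on $B$. The *vertex-reduced product* is $\mathfrak A/J_v$, where $J_v$ is the common kernel of the resulting representations on the $Y_k$.

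Our proof used only three properties of the ideal $J$:

1. the maps $F$ and $F_i$ of (2) exist and vanish on it;
2. the representation on $X$ vanishes on it;
3. it is the kernel of a representation with an orthogonal marking.

We check them for $J_v$. On $Y_k$, let $p_i$ project onto the words beginning with type $i$, together with the summand $A_k$ if $i=k$. These projections are mutually orthogonal. With the grading by word length, they satisfy (M1) and (M2), by (1) and the $A_k$-invariance of the summand $A_k$.

By Lemma 1(b), compression to that summand gives $F_k$, and we take $F=E_k\circ F_k$. This is property 1. Lemma 3 therefore holds for $J_v$, and Example 2(b), with $B$ acting faithfully on $K$, gives property 2. For property 3, take $\bigoplus_kY_k\otimes_{A_k}K_k$, where $A_k$ acts faithfully on the Hilbert space $K_k$. Hence $\mathfrak A\to\mathfrak A/J_v$ is a KK-equivalence.

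## References

1. B. Blackadar, *K-theory for operator algebras*, 2nd ed., Cambridge University Press, 1998.
2. J. Cuntz, The K-groups for free products of C\*-algebras, *Proc. Sympos. Pure Math.* 38, Part 1 (1982), 81–84.
3. J. Cuntz, K-theoretic amenability for discrete groups, *J. Reine Angew. Math.* 344 (1983), 180–195.
4. P. Fima and E. Germain, The KK-theory of amalgamated free products, *Adv. Math.* 369 (2020); arXiv:1510.02418.
5. P. Fima and E. Germain, The KK-theory of fundamental C\*-algebras, *Trans. Amer. Math. Soc.* 370 (2018); arXiv:1612.08558.
6. E. Germain, KK-theory of reduced free-product C\*-algebras, *Duke Math. J.* 82 (1996), 707–723.
7. K. Hasegawa, Relative nuclearity for C\*-algebras and KK-equivalences of amalgamated free products, arXiv:1503.03353.
8. K. Hasegawa, KK-equivalence for amalgamated free product C\*-algebras, *Int. Math. Res. Not.* (2016); arXiv:1510.02061.
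9. K. Hasegawa, Bass–Serre trees of amalgamated free product C\*-algebras, arXiv:1609.08837.
10. P. Julg and A. Valette, K-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree, *J. Funct. Anal.* 58 (1984), 194–215.
11. E. C. Lance, *Hilbert C\*-modules*, Cambridge University Press, 1995.
12. R. Vergnioux, K-amenability for amalgamated free products of amenable discrete quantum groups, *J. Funct. Anal.* 212 (2004), 206–221.
13. D. Voiculescu, Symmetries of some reduced free product C\*-algebras, *Lecture Notes in Math.* 1132, Springer, 1985, 556–588.
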